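\documentclass[10pt]{amsart}
\usepackage{fullpage,amssymb,url,float}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\X}{\mathcal X}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mob}{\operatorname{M\ddot{o}b}}
\newcommand{\bq}{\mathbf q}
\newcommand{\bt}{\mathbf t}

\title{Skew braces of a given size: the enumeration is not polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that there are exponents $a_1,\dots,a_k$ for which the number of skew braces of size $p_1^{a_1}\cdots p_k^{a_k}$ is not given by finitely many polynomials in the primes $p_1,\dots,p_k$. The same holds for braces and for skew braces of non-abelian type. In fact, the number of solutions modulo $p$ of any system of integer polynomial equations can be recovered from numbers of skew braces, or of braces, by one formula valid for all large primes in a residue class. The starting point is a counting formula which contains, as a special case, the value $2p^2+7p+8$ found by Acri and Bonatto for the size $p^2q$.
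\end{abstract}

\maketitle

\section{Introduction}

A \emph{set-theoretical solution to the Yang--Baxter equation} is a set $X$ together with a map $r:X\times X\to X\times X$ such that
\[
(id_X\times r)(r\times id_X)(id_X\times r)=(r\times id_X)(id_X\times r)(r\times id_X).
\]
The study of these solutions was proposed by Drinfel'd \cite{Dr}. The non-degenerate ones are governed by the braces of Rump \cite{Ru} and by the skew braces of Guarnieri and Vendramin \cite{GV}. A \emph{skew brace} is a set $B$ with two group operations $+$ and $\circ$ related by
\[
a\circ(b+c)=a\circ b-a+a\circ c .
\]
It is a \emph{brace} if $(B,+)$ is abelian, and it is of \emph{non-abelian type} otherwise. Non-degenerate solutions can be constructed from skew braces \cite{Ba2}, and this has motivated much work on their enumeration. We write $s(n)$, $b(n)$ and $u(n)=s(n)-b(n)$ for the numbers of isomorphism classes of skew braces, braces, and skew braces of non-abelian type of size $n$.

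The enumeration has proceeded one factorization type at a time. The known cases include the sizes $p^2$ and $p^3$ \cite{Ba1,NZ}, $pq$ \cite{ABpq}, squarefree sizes \cite{AlBy}, $p^2q$ \cite{AB1,AB2,CCD,Cr1} and $12p$ \cite{CGRV}; see \cite{Cr2} for recent work on $p^2q^2$. The answer has always been a finite list of polynomials in the primes, with arithmetic conditions telling which one to use. For instance, Acri and Bonatto \cite{AB2} confirmed a conjecture of Bardakov, Neshchadim and Yadav \cite{BNY} by proving that, for $q>p+1>3$,
\begin{equation}\label{eq:AB}
s(p^2q)=\begin{cases}4,&\text{if } p\nmid q-1,\\ 2p^2+7p+8,&\text{if } p\mid q-1 \text{ and } p^2\nmid q-1,\\ 6p^2+6p+8,&\text{if } p^2\mid q-1.\end{cases}
\end{equation}
It is natural to ask whether every factorization type has a formula of this kind. We show that the answer is negative, whatever conditions are used to distinguish the cases.

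\begin{theorem*}
Let $f$ be one of the functions $s$, $b$, $u$. There are positive integers $a_1,\dots,a_k$ for which no finite set $\mathcal S\subseteq\Q[x_1,\dots,x_k]$ satisfies
\[
f(p_1^{a_1}\cdots p_k^{a_k})\in\{R(p_1,\dots,p_k)\,:\,R\in\mathcal S\}
\]
for all distinct odd primes $p_1,\dots,p_k$.
\end{theorem*}

This is Theorem \ref{thm:main}. It follows from a universality result, Theorem \ref{thm:universal}. For every affine scheme $\X$ of finite type over $\Z$, and all large primes $p$ in a residue class, $|\X(\F_p)|$ is a fixed rational expression in $p$, in some auxiliary primes, and in numbers of skew braces of finitely many factorization types. So the enumeration of skew braces contains the problem of counting points on arbitrary varieties.

For groups, polynomial formulas are known for orders with at most four prime factors \cite{DEP}, and Higman's PORC conjecture \cite{Hi} predicts them for the orders $p^n$. Non-polynomial behaviour has been found in particular families of $p$-groups by du Sautoy and Vaughan-Lee \cite{dSVL} and by du Sautoy and Lee \cite{dSL}. A particular family does not decide the question for the total number, since its contribution might be cancelled by the other objects of the same size. Excluding such cancellation is the main difficulty here as well.

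We do this by using additional primes. We attach to a skew brace $P$ of size $p^N$ an ideal of size $q^t$, where $q$ has order $t$ modulo $p$. The number of such extensions that are fixed by an automorphism of $P$ detects its eigenvalues of order dividing $t$. Different primes $q$ contribute independent factors. By interpolation we can therefore single out the skew braces with elementary abelian multiplicative group and an automorphism of prescribed shape, without knowing anything about the others. These correspond to graded algebras, and for suitable shapes they are counted by configurations of points and lines. The last step is the classical construction of von Staudt, as in the universality theorems of Mn\"ev \cite{Mn} and of Belkale and Brosnan \cite{BB}; see also \cite{Ro} for an application of such theorems in group theory.

The paper is organized as follows.
\begin{center}
\begin{tabular}{l|c}
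Objects counted & Section\\ \hline
Skew braces of size $p^Nq_1^{t_1}\cdots q_k^{t_k}$ & \ref{sec:formula}\\
Skew braces of size $p^N$ with a prescribed automorphism & \ref{sec:aut}\\
Configurations of points and lines & \ref{sec:conf}\\
Points of affine schemes & \ref{sec:main}
\end{tabular}
\end{center}
The proof uses many primes, and we have not tried to minimize their number. It does not decide whether the theorem already holds with $k=1$.

\section{Preliminaries}

All groups and skew braces are finite. We use the following standard facts, for which we refer to \cite{Hu}.
\begin{itemize}
\item[(G1)] If a group of order $\ell^a$, with $\ell$ prime, has an automorphism of prime order $r\neq\ell$, then this automorphism is non-trivial on the Frattini quotient. In particular, $r$ divides $|GL_a(\ell)|$.
\item[(G2)] An automorphism of coprime order that is trivial on a normal subgroup and on the quotient is trivial.
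\item[(G3)] (Frobenius) If $N_G(S)/C_G(S)$ is an $\ell$-group for every $\ell$-subgroup $S$ of $G$, then $G$ has a normal $\ell$-complement.
\item[(G4)] (Wielandt) If $G=HC$, then there are Sylow $\ell$-subgroups of $H$ and $C$ whose product is a Sylow $\ell$-subgroup of $G$.
\end{itemize}

\subsection{Skew braces and trifactorized groups}

In a skew brace $B$, the group $(B,\circ)$ acts on $(B,+)$ by $\lambda_a(b)=-a+a\circ b$. By a \emph{trifactorized group} we mean a tuple $(G,K,H,C)$ with $K\unlhd G$, $H,C\le G$ and
\[
G=KH=KC=HC,\qquad K\cap H=K\cap C=H\cap C=1 .
\]
Morphisms are the group homomorphisms that respect the three subgroups. The following correspondence goes back to Sysak.

\begin{theorem}\cite[Sections 2 and 3]{BEPP}\label{thm:tri}
The category of skew braces is equivalent to the category of trifactorized groups. A skew brace $B$ corresponds to
\[
G=(B,+)\rtimes_\lambda(B,\circ),\qquad K=(B,+),\qquad H=\{(a,a):a\in B\},\qquad C=(B,\circ).
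\]
\end{theorem}

We identify $H$, $C$ and $G/K$ with $(B,\circ)$. If $W$ is a normal Hall subgroup of $G$, a comparison of orders shows that $W$ and $G/W$ are trifactorized by the intersections with, and the images of, $K$, $H$ and $C$.

\subsection{Notation}

Let $N\ge1$ and let $\bt=(t_1,\dots,t_k)$ be a list of positive integers. A tuple $(p,\bq)=(p,q_1,\dots,q_k)$ of distinct primes is \emph{admissible for $(N,\bt)$} if, for every $j$,
\begin{itemize}
\item[(A1)] $q_j$ has order $t_j$ modulo $p$, and $p^2\nmid q_j^{t_j}-1$;
\item[(A2)] $q_j$ divides neither $|GL_N(p)|$ nor any $|GL_{t_i}(q_i)|$ with $i\ne j$.
\end{itemize}
Admissibility is preserved if we decrease $N$ or delete some of the $q_j$. For $J\subseteq\{1,\dots,k\}$ we put $q_J=\prod_{j\in J}q_j^{t_j}$.

\begin{lemma}\label{lem:dense}
Let $p$ be an odd prime with $p\equiv1\pmod{t_j}$ for all $j$. The tuples $\bq$ of odd primes such that $(p,\bq)$ is admissible for $(N,\bt)$ are Zariski dense in $\Q^k$.
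\end{lemma}

\begin{proof}
Choose the $q_j$ in turn. Take $q_j$ larger than $p^N$, than all $t_i+1$, and than $q_i^{t_i}$ for $i<j$. Require also that $q_j$ has order $pt_j$ modulo $p^2$ and is a primitive root modulo $q_i$ for $i<j$. These conditions imply (A1) and (A2). By Dirichlet's theorem there are infinitely many choices at each step, and density follows.
\end{proof}

Let $P$ be a skew brace of size $p^N$. We put
\[
V=\Hom((P,\circ),\F_p),\qquad V_0=V\cap\Hom((P,+),\F_p).
\]
For $\alpha\in\Aut(P)$ and $\xi\in\F_p^\times$ we write
\[
d_\xi=\dim\{\gamma\in V:\gamma\alpha=\xi\gamma\},\qquad e_\xi=\dim\{\gamma\in V_0:\gamma\alpha=\xi\gamma\}.
\]
For $t\mid p-1$ we denote by $\mu_t$ the subgroup of order $t$ of $\F_p^\times$.

\section{Skew braces of size $p^Nq_1^{t_1}\cdots q_k^{t_k}$}\label{sec:formula}

In this section $(p,\bq)$ is admissible for $(N,\bt)$, and $n=p^Nq_1^{t_1}\cdots q_k^{t_k}$.

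\begin{lemma}\label{lem:normal}
Let $(G,K,H,C)$ correspond to a skew brace of size $n$. Then every Sylow $q_j$-subgroup of $G$ is normal.
\end{lemma}

\begin{proof}
Let $S$ be a $p$-subgroup of $G$. Both $S\cap K$ and $S/(S\cap K)$ have order at most $p^N$. By (A2), (G1) and (G2), a $q_j$-element that normalizes $S$ centralizes it. So $G$ has a normal $p$-complement $W$, by (G3). In the same way $W$ has a normal $q_i$-complement for every $i$. Hence $W$ is nilpotent.
\end{proof}

\subsection{The case of one prime $q$}

Assume that $k=1$, and write $q=q_1$ and $t=t_1$. Fix a skew brace $P$ of size $p^N$, with trifactorized group $(\Gamma,K_P,H_P,C_P)$. An \emph{extension} of $P$ is a surjective homomorphism $B\to P$ with $|B|=p^Nq^t$, considered up to isomorphism over $P$. The group $\Aut(P)$ acts on the set of extensions.

Let $(G,K,H,C)$ correspond to an extension. Let $W$ be the Sylow $q$-subgroup of $G$, so that $G/W=\Gamma$, and let $W_K$, $W_H$, $W_C$ be its intersections with $K$, $H$, $C$. We call the extension \emph{direct} if $G$ is nilpotent. The direct extensions are the projections $Q\times P\to P$, one for each skew brace $Q$ of size $q^t$. They are fixed by $\Aut(P)$.

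\begin{lemma}\label{lem:W}
If the extension is not direct, then $W$ is elementary abelian and $G$ acts non-trivially on $W_K$.
\end{lemma}

\begin{proof}
By (A1) and (G1), a group of order $q^t$ with an automorphism of order $p$ is elementary abelian, and the automorphism acts irreducibly. Note also that if $W_K$ is central in $W$, then $W=W_K\times W_C$ and $W_H$ is the graph of a homomorphism $W_C\to W_K$. This homomorphism is bijective since $W_H\cap W_C=1$, so $W\cong W_K\times W_K\cong W_C\times W_C$.

If some $p$-element acts non-trivially on $W_K$, then $W_K$ is a minimal normal subgroup of $G$. It is then central in $W$, and we are done.

Assume that all $p$-elements centralize $W_K$. Since $G$ is not nilpotent, (G2) shows that the Sylow $p$-subgroups of $G/K$ act non-trivially on $WK/K$. So $W_H$ and $W_C$ are elementary abelian, and $W_H=[W_H,H_p]$ and $W_C=[W_C,C_p]$ for Sylow $p$-subgroups $H_p\le H$ and $C_p\le C$. Thus $W=W_HW_C$ lies in the subgroup generated by the $p$-elements, and it centralizes $W_K$. Hence $W$ is elementary abelian, $W=[W,G]$ and $1\ne W_K\le C_W(G)$. This contradicts Maschke's theorem.
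\end{proof}

Let $F=\F_{q^t}$, and fix $\omega\in F^\times$ of order $p$. For $\zeta\in\mu_t$ let $\sigma_\zeta\in\operatorname{Gal}(F/\F_q)$ be defined by $\sigma_\zeta(\omega)=\omega^\zeta$. Let $\mathcal E$ be the disjoint union of the four parameter sets in Table \ref{table:ext}. An element $\xi\in\mu_t$ acts on $\mathcal E$ by multiplying $\gamma$ and $\delta$ by $\xi$, applying $\sigma_\xi$ to $\nu$, and fixing $\zeta$. This action is free. It commutes with the action of $\Aut(P)$, which acts on $\gamma$ and $\delta$ by composition.

\begin{table}[H]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|l|l}
Family & Parameters & Elements on which $\alpha$ acts as $\xi$\\ \hline
I & $\gamma\in V\setminus\{0\}$ & $p^{d_\xi}-1$\\
II & $\gamma\in V$,\ \ $\delta\in V_0\setminus\{0\}$ & $p^{d_\xi}(p^{e_\xi}-1)$\\
III & $\gamma\in V$,\ \ $\delta\in V_0\setminus\{0\}$ & $p^{d_\xi}(p^{e_\xi}-1)$\\
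IV & $\gamma\in V_0\setminus\{0\}$,\ \ $\zeta\in\mu_t\setminus\{1\}$,\ \ $\nu=\sigma_\zeta(\nu)\in F\setminus\{0,1\}$ & $(p^{e_\xi}-1)\sum_{\zeta\ne1}\big(q^{t/|\langle\zeta,\xi\rangle|}-2\big)$
\end{tabular}
\vspace{5pt}
\caption{Parameters for the non-direct extensions of $P$.}\label{table:ext}
\end{table}

\begin{proposition}\label{prop:ext}
There is an $\Aut(P)$-equivariant bijection between the non-direct extensions of $P$ and $\mathcal E/\mu_t$. Such an extension is a brace if and only if $P$ is a brace and the parameter is in Family I.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:W}, a non-direct extension gives an $\F_q\Gamma$-module $W$ of dimension $2t$ with three pairwise complementary subspaces $W_K,W_H,W_C$ such that:
\begin{itemize}
\item $W_K$ is a submodule with non-trivial action, and $K_P$ acts trivially on $W/W_K$;
\item $W_H$ is $H_P$-invariant and $W_C$ is $C_P$-invariant.
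\end{itemize}
By (G4) we can write $G=W\rtimes\Gamma$ with $K=W_K\rtimes K_P$, $H=W_H\rtimes H_P$ and $C=W_C\rtimes C_P$. Conversely, these formulas define a non-direct extension for any data as above. So we have to classify the data up to module isomorphism.

For a $p$-group $S$ and $\chi\in\Hom(S,\F_p)$, let $F_\chi$ be the $\F_qS$-module $F$ on which $g$ acts as $\omega^{\chi(g)}$. By (A1), $\langle\omega\rangle$ is a Sylow $p$-subgroup of $GL_t(q)$, so every module of dimension $t$ has this form. We have $\Hom_S(F_\chi,F_{\chi'})=0$ unless $\chi'\in\mu_t\chi$. If $\chi\ne0$ and $\zeta\in\mu_t$, then $\Hom_S(F_\chi,F_{\zeta\chi})=F\sigma_\zeta$.

The homomorphisms $\kappa:\Gamma\to\F_p$ are the maps $\kappa(a,b)=\delta(a)+\gamma(b)$ with $\gamma\in V$ and $\delta\in V_0$. Such a map restricts to $\delta$ on $K_P$, to $\gamma$ on $C_P$, and to $\gamma+\delta$ on $H_P$. By Maschke's theorem,
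\[
W=F_\kappa\oplus F_\psi,\qquad W_K=F_\kappa,\qquad \kappa\neq0,\qquad\psi\in\Hom(\Gamma/K_P,\F_p)=V,
\]
and $\kappa$ and $\psi$ are each determined up to a factor in $\mu_t$. The subspaces $W_C$ and $W_H$ are the graphs of maps
\[
\varphi_C\in\Hom_{(P,\circ)}(F_\psi,F_\gamma),\qquad \varphi_H\in\Hom_{(P,\circ)}(F_\psi,F_{\gamma+\delta}),
\]
and the only remaining condition is that $\varphi_H-\varphi_C$ be invertible.

Assume that $\delta=0$. Then $\gamma\neq0$, and we may take $\psi=\gamma$. The three subspaces are distinct $F$-lines in $F^2$, and $\Aut_\Gamma(W)=GL_2(F)$ is transitive on such triples. This gives Family I. These are exactly the cases in which $K_P$ centralizes $W_K$, which proves the statement on braces.

Assume that $\delta\ne0$. Then there are no non-zero homomorphisms between $F_\kappa$ and $F_\psi$, so the decomposition of $W$ is unique. If $\varphi_C=0$, then we may take $\psi=\gamma+\delta$ and $\varphi_H=1$. This gives Family II. Symmetrically, $\varphi_H=0$ gives Family III.

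If both maps are non-zero, then we may take $\psi=\gamma\ne0$, and $\gamma+\delta=\zeta\gamma$ with $\zeta\in\mu_t\setminus\{1\}$. In particular $\gamma\in V_0$. The data are classified by the map $\theta=\varphi_H\varphi_C^{-1}=a\sigma_\zeta$ of $W_K$, where $a\in F^\times$, up to conjugation by $F^\times$. By Hilbert's Theorem 90, a complete invariant is the norm $\nu=\theta^{|\zeta|}$ of $a$ to the fixed field of $\sigma_\zeta$, and $\theta-1$ is invertible if and only if $\nu\ne1$. Every non-zero element of the fixed field is a norm. Replacing $\kappa$ by $\xi\kappa$ replaces $\nu$ by $\sigma_\xi(\nu)$. This gives Family IV.

Finally, twisting an extension by an automorphism of $P$ composes $\kappa$ and $\psi$ with an automorphism, and it does not change $\varphi_H$ and $\varphi_C$. So the bijection is equivariant.
\end{proof}

For $t=1$, Family IV is empty, and Proposition \ref{prop:ext} is a special case of the description given in \cite{CGRV}. Another description of coprime extensions, in terms of regular subgroups, is given in \cite{Cr2}.

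\subsection{The counting formula}

To a pair $(P,\alpha)$ with $\alpha\in\Aut(P)$, and to a divisor $t$ of $p-1$, we attach two polynomials in $\Q[x,y]$:
\begin{align}
\Theta^b_t(P,\alpha)&=\frac1t\sum_{\xi\in\mu_t}\big(x^{d_\xi}-1\big),\label{eq:Tb}\\
\Theta^s_t(P,\alpha)&=\frac1t\sum_{\xi\in\mu_t}\Big(2x^{d_\xi+e_\xi}-x^{d_\xi}-1+(x^{e_\xi}-1)\sum_{\zeta\in\mu_t\setminus\{1\}}\big(y^{t/|\langle\zeta,\xi\rangle|}-2\big)\Big).\label{eq:Ts}
\end{align}
In the sums below, $P$ runs over the isomorphism classes of skew braces of size $p^N$ if $f=s$, and of braces of size $p^N$ if $f=b$.

\begin{theorem}\label{thm:formula}
Let $f\in\{s,b\}$ and let $(p,\bq)$ be admissible for $(N,\bt)$. Then
\[
f(p^Nq_1^{t_1}\cdots q_k^{t_k})=\sum_P\frac1{|\Aut(P)|}\sum_{\alpha\in\Aut(P)}\ \prod_{j=1}^k\Big(f(q_j^{t_j})+\Theta^f_{t_j}(P,\alpha)(p,q_j)\Big).
\]
\end{theorem}

\begin{proof}
Let $B$ have size $n$, and let $W_j$ be the normal Sylow $q_j$-subgroup of the corresponding group $G$. The quotient $G/\prod_iW_i$ gives the unique quotient $P$ of $B$ of size $p^N$. The quotient $G/\prod_{i\ne j}W_i$ gives an extension $B_j\to P$ of size $p^Nq_j^{t_j}$. The natural map from $B$ to the fibre product of the $B_j$ over $P$ is injective, and hence bijective. Conversely, every family $(B_j)$ of extensions arises from its fibre product, which is a brace if and only if $P$ and all the $B_j$ are braces.

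So the isomorphism classes of skew braces with quotient $P$ are the orbits of $\Aut(P)$ on the families $(B_j)$. We count these orbits by the Cauchy--Frobenius lemma. Since $\mu_t$ acts freely on $\mathcal E$, the number of fixed points of $\alpha$ on $\mathcal E/\mu_t$ is the average, over $\xi\in\mu_t$, of the number of elements on which $\alpha$ acts as $\xi$. Adding the entries in the last column of Table \ref{table:ext} gives \eqref{eq:Ts}, and the first entry alone gives \eqref{eq:Tb}. The direct extensions contribute $f(q_j^{t_j})$ further fixed points.
\end{proof}

\begin{remark}
Let $p>2$, $N=2$ and $\bt=(1)$. There are four skew braces of size $p^2$: a trivial and a non-trivial one on $\Z_{p^2}$, and a trivial and a non-trivial one on $\Z_p^2$ \cite{Ba1}. The numbers of orbits of $\Aut(P)$ on $\mathcal E$ are, in this order,
\[
1+2p,\qquad (p-1)(1+2p),\qquad 1+2(p+1),\qquad 3+2(2p-1).
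\]
With the four direct products, the total is $2p^2+7p+8$, as in \eqref{eq:AB}. For $N=1$ and $\bt=(2)$ the formula gives $s(pq^2)=2p+q+3$ and $b(pq^2)=5$. The difference agrees with \cite[Section 4]{AB2}, where the names of $p$ and $q$ are interchanged.
\end{remark}

\section{Skew braces of size $p^N$ with a prescribed automorphism}\label{sec:aut}

In this section we extract finer counts from the functions $s$ and $b$. We consider functions $h(p)$ that are defined for all large primes $p\equiv1\pmod m$, where $m$ depends on $h$.

\begin{definition}\label{def:expr}
Let $f\in\{s,b\}$. A function $h$ is \emph{$f$-expressible} if there are $N$, $\bt$, and polynomials $D\neq0$ and $\Phi$ with rational coefficients, such that
\begin{equation}\label{eq:expr}
D(p,\bq)\,h(p)=\Phi\Big(p,\ \bq,\ \big(f(p^iq_J)\big)_{0\le i\le N,\ J\subseteq\{1,\dots,k\}}\Big)
\end{equation}
for every $(p,\bq)$ that is admissible for $(N,\bt)$ and has $p$ sufficiently large.
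\end{definition}

We can always force $p\equiv1\pmod m$ by appending $m$ to $\bt$. Concatenating the lists $\bt$ shows that the $f$-expressible functions are closed under linear combinations whose coefficients are rational functions of $p$.

\subsection{Prescribing the eigenvalues}

A \emph{shape} is a triple $(T,d,e)$, where $T$ is a finite non-empty set of positive integers and $d,e:T\to\Z$ satisfy $d(t)\ge1$ and $0\le e(t)\le d(t)$. Put $N=\sum_{t\in T}d(t)$ and $m=\operatorname{lcm}(T)$, and let $p\equiv1\pmod m$.

A pair $(P,\alpha)$ with $|P|=p^N$ \emph{has shape $(T,d)$} if for each $t\in T$ there is $\xi_t\in\F_p^\times$ of order $t$ with $d_{\xi_t}=d(t)$. Since $\dim V\le N$, this forces $(P,\circ)$ to be elementary abelian, and $\alpha$ to be diagonalizable with no other eigenvalues. The pair \emph{has shape $(T,d,e)$} if moreover $e_{\xi_t}=e(t)$ for all $t\in T$. We define
\begin{align*}
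\mathfrak m^s(p)&=\sum_{P}\frac{|\{\alpha:(P,\alpha)\text{ has shape }(T,d,e)\}|}{|\Aut(P)|},\\
\mathfrak m^b(p)&=\sum_{P\text{ a brace}}\frac{|\{\alpha:(P,\alpha)\text{ has shape }(T,d)\}|}{|\Aut(P)|}.
\end{align*}

\begin{proposition}\label{prop:isolate}
For $f\in\{s,b\}$, the function $\mathfrak m^f$ is $f$-expressible.
\end{proposition}

\begin{proof}
Call the tuple of polynomials $(\Theta^f_t(P,\alpha))_{t\mid m}$ the \emph{profile} of $(P,\alpha)$. It depends only on the multiset of triples $(|\xi|,d_\xi,e_\xi)$ with $\xi\in\mu_m$ and $d_\xi>0$, and for $f=b$ it does not involve the $e_\xi$. So only finitely many profiles occur as $p$, $P$ and $\alpha$ vary. The pairs counted by $\mathfrak m^f$ all have the same profile $\Theta^0$, which is computed from the shape.

Conversely, a pair with profile $\Theta^0$ has the given shape. Indeed,
\[
t\,\Theta^s_t(P,\alpha)(x,2)=\sum_{\xi\in\mu_t}\big(2x^{d_\xi+e_\xi}-x^{d_\xi}-1\big).
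\]
By M\"obius inversion, the profile determines the part of this sum that comes from the $\xi$ of order exactly $t$. The constant term of this part is minus the number of such $\xi$ with $d_\xi>0$. For $t\in T$ there is therefore exactly one such $\xi$, and the polynomial $2x^{d_\xi+e_\xi}-x^{d_\xi}$ determines $d_\xi$ and $e_\xi$. For $f=b$ the same argument applies to $x^{d_\xi}-1$.

Let $\Theta^1,\dots,\Theta^k$ be the other profiles. For each $j$ choose $t_j\mid m$ with $\Theta^j_{t_j}\ne\Theta^0_{t_j}$, and put
\[
D(x,y_1,\dots,y_k)=\prod_{j=1}^k\big(\Theta^0_{t_j}(x,y_j)-\Theta^j_{t_j}(x,y_j)\big)\ne0 .
\]
Let $(p,\bq)$ be admissible for $(N,\bt)$, with $p\equiv1\pmod m$. Then
\begin{align*}
D(p,\bq)\,\mathfrak m^f(p)&=\sum_P\frac1{|\Aut(P)|}\sum_\alpha\prod_{j=1}^k\big(\Theta^f_{t_j}(P,\alpha)(p,q_j)-\Theta^j_{t_j}(p,q_j)\big)\\
&=\sum_{J\subseteq\{1,\dots,k\}}f(p^Nq_J)\prod_{j\notin J}\big(-f(q_j^{t_j})-\Theta^j_{t_j}(p,q_j)\big).
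\end{align*}
The first equality holds because the $j$-th factor vanishes on the pairs with profile $\Theta^j$. For the second, add and subtract $f(q_j^{t_j})$ in the $j$-th factor, expand the product, and apply Theorem \ref{thm:formula}.
\end{proof}

\subsection{Elementary abelian multiplicative group}

An algebra $U$, not necessarily associative, is \emph{bicommutative} if
\begin{equation}\label{eq:bicomm}
x(yz)=y(xz),\qquad (xy)z=(xz)y
\end{equation}
for all $x,y,z\in U$. It is \emph{nilpotent} if all sufficiently long compositions of left and right multiplications vanish. A commutative algebra is bicommutative if and only if it is associative. We write $U^2$ for the span of all products.

The next lemma is a finite version of the relation between these algebras and abelian simply transitive actions \cite{BDD}. It is also an instance of the correspondence in \cite{Tr}; for braces see \cite{CDS}. We give a direct proof.

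\begin{lemma}\label{lem:lazard}
Let $p>2N$. The skew braces $P$ with $(P,\circ)\cong\Z_p^N$ correspond, compatibly with isomorphisms, to the nilpotent bicommutative $\F_p$-algebras $U$ of dimension $N$. Under this correspondence $V=U^*$ and $V_0=(U/U^2)^*$, and $P$ is a brace if and only if $U$ is commutative.
\end{lemma}

\begin{proof}
Since $2N<p$, the Lazard correspondence \cite[Chapter 10]{Kh} identifies groups of order dividing $p^{2N}$ with nilpotent Lie rings on the same underlying sets. It preserves homomorphisms and abelianness, and it matches subgroups with subrings and normal subgroups with ideals. By Theorem \ref{thm:tri}, $P$ thus corresponds to a nilpotent Lie ring $L$ with an ideal $\mathfrak k$ and subrings $\mathfrak h,\mathfrak c$, pairwise complementary, such that $U=L/\mathfrak k$ is $\F_p^N$ with zero bracket.

Let $h:U\to\mathfrak h$ and $c:U\to\mathfrak c$ be the two sections. Then $k=h-c$ is a bijection onto $\mathfrak k$. Since $\mathfrak h$ and $\mathfrak c$ are abelian, the bracket is determined by the bilinear product on $U$ given by $[h(x),c(y)]=k(xy)$. We have
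\[
[h(x),k(z)]=-k(xz),\qquad [k(z),c(y)]=k(zy),\qquad [k(x),k(y)]=k(yx-xy).
\]
So the Jacobi identity is equivalent to \eqref{eq:bicomm}, $L$ is nilpotent if and only if $U$ is, and $\mathfrak k$ is abelian if and only if $U$ is commutative. Finally, $V_0$ consists of the maps $\kappa h-\kappa c=\kappa k$, where $\kappa:L\to\F_p$ is linear and vanishes on $[L,L]=k(U^2)$.
\end{proof}

Given a shape, fix an $\F_p$-space $E=\bigoplus_{t\in T}E_t$ with $\dim E_t=d(t)$. We call $E_t$ the \emph{component of order $t$}. A \emph{structure} on $E$ consists of
\begin{itemize}
\item elements $\xi_t\in\F_p^\times$ of order $t$, for $t\in T$, and
\item a nilpotent bicommutative product on $E$ for which the map that acts as $\xi_t$ on each $E_t$ is an automorphism.
\end{itemize}
Thus $E_tE_{t'}$ lies in the component with eigenvalue $\xi_t\xi_{t'}$, and it is zero if there is no such component.

Let $S(T,d,e)$ be the number of structures such that $E_t\cap E^2$ has codimension $e(t)$ in $E_t$ for all $t$. Let $S^c(T,d,e)$ be the number of commutative ones among them, and let $S^c(T,d)$ be the number of all commutative structures. These numbers are functions of $p$.

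\begin{lemma}\label{lem:S}
The function $S(T,d,e)$ is $s$-expressible, and $S^c(T,d)$ is $b$-expressible.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:lazard} and the orbit-stabilizer theorem, $|GL(E)|\,\mathfrak m^f(p)$ is the number of pairs formed by a product on $E$ and an automorphism of the given shape. For each choice of $(\xi_t)$, the linear maps with these eigenvalues and multiplicities form one conjugacy class, with centralizer $\prod_tGL(E_t)$. So the two functions are $\mathfrak m^s$ and $\mathfrak m^b$ multiplied by $\prod_t|GL_{d(t)}(p)|$, and Proposition \ref{prop:isolate} applies.
\end{proof}

\subsection{Prescribing the generators of a brace}

The polynomials \eqref{eq:Tb} do not involve the $e_\xi$. For braces we recover this information by a second interpolation.

\begin{proposition}\label{prop:pendant}
If $t>2$ for all $t\in T$, then $S^c(T,d,e)$ is $b$-expressible.
\end{proposition}

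\begin{proof}
Choose distinct odd primes $\ell_{t,i}$, for $t\in T$ and $i\ge1$, which do not divide $m$. Let $n_t\ge0$ be integers. For each $t\in T$ and each $\ell=\ell_{t,i}$ with $i\le n_t$, add to $E$ two components $\langle g\rangle$ and $\langle g'\rangle$ of dimension one, of orders $\ell$ and $\ell t$. We count the commutative structures on the enlarged space. By Lemma \ref{lem:S}, their number is $b$-expressible.

Consider a relation $\xi\xi'=\xi''$ between eigenvalues which involves $\xi_\ell$ or $\xi_{\ell t}$. At least two of its three terms have order divisible by $\ell$. Since $\ell$ is odd, $t>2$, and no eigenvalue is $1$, the relation is one of the following three. Next to each we list the only product that it allows; here $x\in E_t$.
\[
\begin{array}{lll}
(1)\ \ \xi_\ell\,\xi_t=\xi_{\ell t}, &\quad gx=\beta(x)g', &\quad \beta\in E_t^*;\\
(2)\ \ \xi_{\ell t}\,\xi_t=\xi_{\ell}, &\quad g'x=\beta(x)g, &\quad \beta\in E_t^*;\\
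(3)\ \ \xi_\ell\,\xi_{\ell t}=\xi_t, &\quad gg'=v, &\quad v\in E_t .
\end{array}
\]
The three relations are mutually exclusive, as no eigenvalue has square $1$. Given $\xi_t$, each of them holds for exactly $\ell-1$ of the $(\ell-1)^2\phi(t)$ choices of $(\xi_\ell,\xi_{\ell t})$, where $\phi$ is Euler's function.

In particular $E$ is a subalgebra. Fix a commutative structure $U$ on $E$, and put $Z_t=\{v\in E_t:vE=0\}$. We claim that a choice of the $\beta$'s and $v$'s gives a nilpotent associative algebra if and only if, for each $t$,
\begin{equation}\label{eq:pendant}
\text{each $v$ lies in $Z_t$, and each $\beta$ vanishes on $E_t\cap E^2$ and on all the $v\in E_t$.}
\end{equation}
Indeed, let $x,x'\in E$. In case (3), associativity gives $vx=g(g'x)=0$. In case (1) it gives $g(xx')=(gx)x'=0$, and also $gv=(gg_1)g_1'=0$ if $v=g_1g_1'$ comes from another pair of components. Case (2) is symmetric. Conversely, if \eqref{eq:pendant} holds, then a product of three elements equals the product of their projections to $E$. This proves the claim.

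For a subspace $R\le Z_t$, let $R^\perp\le E_t^*$ be the annihilator of $R+(E_t\cap E^2)$. For a polynomial $\Psi$ in one variable put
\[
\Lambda_t(U,\Psi)=\sum_{R'\le R\le Z_t}\Mob(R',R)\,\Psi\big(|R'|+2|R^\perp|\big),
\]
where $\Mob$ is the M\"obius function of the lattice of subspaces. Sort the choices according to the span $R$ of the $v$'s in $E_t$. The number of $j$-tuples that span $R$ is $\sum_{R'\le R}\Mob(R',R)|R'|^j$. Hence the number of commutative structures that extend $U$ is
\[
\prod_{t\in T}\Lambda_t(U,\Psi_{t,n_t}),\qquad\text{where}\quad \Psi_{t,n}(z)=\prod_{i=1}^n(\ell_{t,i}-1)\big(z+(\ell_{t,i}-1)\phi(t)-3\big).
\]
Since $\Psi_{t,n}$ has degree $n$, it follows by multilinearity that $\sum_U\prod_t\Lambda_t(U,\Psi_t)$ is $b$-expressible for any polynomials $\Psi_t$ whose coefficients are rational functions of $p$.

For $0\le i,j\le d(t)$, the expressions $p^i+2p^j$ are distinct polynomials in $p$. So we can choose $\Psi_t$ with $\Psi_t(p^i+2p^j)$ equal to $1$ if $j=e(t)$ and to $0$ otherwise. Then $\Psi_t(|R'|+2|R^\perp|)$ does not depend on $R'$, and $\sum_{R'\le R}\Mob(R',R)=0$ for $R\ne0$. Thus $\Lambda_t(U,\Psi_t)$ is $1$ if $E_t\cap E^2$ has codimension $e(t)$ in $E_t$, and it is $0$ otherwise. The sum over $U$ is therefore $S^c(T,d,e)$.
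\end{proof}

\section{Configurations of points and lines}\label{sec:conf}

Let $\Delta$ be a finite connected bipartite graph with at least one edge. We call the vertices in its two classes \emph{point vertices} and \emph{line vertices}. A \emph{realization} of $\Delta$ assigns a point of $\mathbb P^2(\F_p)$ to each point vertex and a line to each line vertex, in such a way that adjacent vertices go to incident objects. The assignment need not be injective. Let $Z(\Delta)$ be the number of realizations, as a function of $p$.

Choose distinct odd primes $\ell_a$, one for each vertex $a$. We use the shape in Table \ref{table:shape}, where the last row is present only in the case of braces.

\begin{table}[H]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c|c}
Component & Order $t$ & $d(t)$ & $e(t)$\\ \hline
$X$ & $4$ & $3$ & $3$\\
$A_a$, for a vertex $a$ & $\ell_a$ & $1$ & $1$\\
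$X_a$, for a point vertex $a$ & $4\ell_a$ & $1$ & $0$\\
$X_c$, for a line vertex $c$ & $4\ell_c$ & $2$ & $0$\\
$X_{ac}$, for an edge $\{a,c\}$ & $4\ell_a\ell_c$ & $1$ & $0$\\ \hline
$A_{ac}$, for an edge $\{a,c\}$ & $\ell_a\ell_c$ & $1$ & $0$
\end{tabular}
\vspace{5pt}
\caption{The shape attached to $\Delta$.}\label{table:shape}
\end{table}

We fix a basis vector of $A_a$ and denote it again by $a$. The conditions given by $e$ say that $E^2$ is the sum of the components other than $X$ and the $A_a$. By nilpotency, $E$ is then generated by $X$ and the vectors $a$.

\subsection{Braces}

\begin{proposition}\label{prop:Zb}
The function $Z(\Delta)$ is $b$-expressible.
\end{proposition}

\begin{proof}
Consider a structure counted by $S^c(T,d,e)$. It is commutative and associative, and it is spanned by monomials in the generators. We have $XX=0$, because there is no component of order $2$. We also have $a^2\in A_a\cap E^2=0$. So a non-zero monomial contains each $a$ at most once, and at most one factor from $X$. Comparing the orders of the eigenvalues, we get
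\[
X_a=aX,\qquad A_{ac}=\langle ac\rangle,\qquad X_{ac}=acX,
\]
and all other monomials of degree at least two vanish. In particular, all the eigenvalues are determined by $\xi_4$ and the $\xi_{\ell_a}$, which can be chosen in $2\prod_a(\ell_a-1)$ ways.

The product is determined by the non-zero vectors $ac\in A_{ac}$ and by the surjections $X\to X_a$ and $X\to X_{ac}$. Such data define a commutative associative algebra if and only if each $X\to X_{ac}$ factors through both $X_a$ and $X_c$. Indeed, this is the condition for the kernels, together with the vanishing monomials, to span an ideal of the free commutative associative algebra on the generators.

Dually, $X\to X_a$ determines a subspace $\Sigma_a\le X^*$ of dimension $1$ or $2$, that is, a point or a line of the projective plane of $X^*$. The one-dimensional subspace attached to an edge $\{a,c\}$ must lie in $\Sigma_a\cap\Sigma_c$. It exists, and is then unique, if and only if the point and the line are incident. Hence
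\[
S^c(T,d,e)=Z(\Delta)\cdot 2\prod_a(\ell_a-1)\prod_{e(t)=0}|GL_{d(t)}(p)|,
\]
and Proposition \ref{prop:pendant} applies.
\end{proof}

\subsection{Skew braces}

We now omit the components $A_{ac}$. Let $\Pi_1$ and $\Pi_2$ be the two disjoint planes given by the summands of $X^*\oplus X^*$ in its projective space $\mathbb P^5(\F_p)$. Let $Z'(\Delta)$ be the number of assignments of points and lines of $\mathbb P^5(\F_p)$ to the vertices such that, for every edge, the point lies on the line and in $\Pi_1\cup\Pi_2$.

\begin{lemma}\label{lem:Zprime}
The function $Z'(\Delta)$ is $s$-expressible.
\end{lemma}

\begin{proof}
Consider a structure counted by $S(T,d,e)$. Let $A=\bigoplus_aA_a$, and let $M$ be the sum of the other components. The eigenvalues on $AA$ and on $MM$ have orders not divisible by $4$, so both spaces lie in $A\cap E^2=0$. The product is therefore given by the operators $L_a(x)=ax$ and $R_a(x)=xa$ on $M$. The identities \eqref{eq:bicomm} are equivalent to
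\begin{equation}\label{eq:LR}
L_aL_c=L_cL_a,\qquad R_aR_c=R_cR_a,\qquad L_aR_c=R_cL_a=0\qquad\text{for all vertices $a,c$.}
\end{equation}

The operators $L_a$ and $R_a$ multiply eigenvalues by $\xi_{\ell_a}\neq1$. So they map a component of order $t$ into the one of order $t\ell_a$ or $t/\ell_a$, or to zero if there is none. In particular they map $X_a$ into $X\cap E^2=0$. By \eqref{eq:LR}, a word in the operators that is non-zero on $X$ consists only of $L$'s or only of $R$'s, and its indices are distinct. Such a word has length at most two, because no order involves three of the primes $\ell_a$. Since $X$ generates $M$ under the operators, the maps
\[
\pi_a=(L_a,R_a):X\oplus X\to X_a,\qquad \pi_{ac}=(L_aL_c,R_aR_c):X\oplus X\to X_{ac}
\]
are surjective, and all the operators vanish on each $X_{ac}$. As before, the eigenvalues are determined by $\xi_4$ and the $\xi_{\ell_a}$.

For an edge $\{a,c\}$, the equations \eqref{eq:LR} require
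\[
L_c\,\pi_a(x,x')=\pi_{ac}(x,0),\qquad R_c\,\pi_a(x,x')=\pi_{ac}(0,x'),
\]
and the same with $a$ and $c$ interchanged. So the surjections $\pi_a$ and $\pi_{ac}$ determine the product. Conversely, they define a nilpotent product satisfying \eqref{eq:LR} if and only if the two right-hand sides vanish on $\ker\pi_a$ and on $\ker\pi_c$.

Let $\Sigma_a,\Sigma_{ac}\le X^*\oplus X^*$ be the annihilators of $\ker\pi_a$ and $\ker\pi_{ac}$. The condition says that the projections of $\Sigma_{ac}$ to the two summands both lie in $\Sigma_a\cap\Sigma_c$. If $a$ is the point vertex of the edge, this means that $\Sigma_{ac}=\Sigma_a\le\Sigma_c$ and that $\Sigma_a$ lies in one of the summands. Hence
\[
S(T,d,e)=Z'(\Delta)\cdot2\prod_a(\ell_a-1)\prod_{e(t)=0}|GL_{d(t)}(p)|,
\]
and Lemma \ref{lem:S} applies.
\end{proof}

\begin{proposition}\label{prop:Zs}
The function $Z(\Delta)$ is $s$-expressible.
\end{proposition}

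\begin{proof}
Given an assignment counted by $Z'(\Delta)$ and a line vertex $c$, let $w_c$ be the number of points of $\Pi_1\cup\Pi_2$ on the corresponding line. Then $w_c=p+1$ if the line lies in one of the two planes, and $w_c\le2$ otherwise. Attaching to $c$ a new point vertex of degree one multiplies the contribution of the assignment by $w_c$. So, by Lemma \ref{lem:Zprime}, the sum of
\[
\prod_c\frac{w_c(w_c-1)(w_c-2)}{(p+1)p(p-1)}
\]
over all assignments is $s$-expressible. This sum counts the assignments in which every line lies in $\Pi_1$ or in $\Pi_2$. Since $\Delta$ is connected, all the points and lines then lie in the same plane. So the sum is $2Z(\Delta)$.
\end{proof}

\section{A proof that there are no polynomial formulas}\label{sec:main}

\begin{theorem}\label{thm:universal}
For every affine scheme $\X$ of finite type over $\Z$, the function $p\mapsto|\X(\F_p)|$ is both $s$-expressible and $b$-expressible.
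\end{theorem}

\begin{proof}
We use the construction of von Staudt. Write the equations of $\X$ as $g_i=g_i'$, where $g_i$ and $g_i'$ are polynomials with non-negative integer coefficients. We build a connected graph $\Delta$ together with a set $I$ of non-adjacent point-line pairs, which are required to be non-incident.

Start with four point vertices and six line vertices, one for each pair of points. Each line is adjacent to its two points and is required to be non-incident with the other two. The realizations are the $|PGL_3(p)|$ projective frames. Given one of them, take the affine coordinates in which the four points are $(0,0)$, $(1,0)$, $(0,1)$ and $(1,1)$.

Suppose that two point vertices have distinct images in all the realizations under consideration. Then adding a line vertex adjacent to both does not change the number of these realizations. The dual statement holds too. In this way we construct the line at infinity, and then we can construct the parallel to an affine line through an affine point.

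For each variable $x$ of $\X$, add a point vertex that is adjacent to the horizontal axis and is required to be non-incident with the line at infinity. It represents $(x,0)$, with $x\in\F_p$ arbitrary. Given $(x,0)$ and $(y,0)$, let $l_y$ be the line through $(0,1)$ and $(y,0)$. We construct sums and products as follows.
\begin{itemize}
\item The vertical through $(x,0)$ meets the horizontal through $(0,1)$ in $(x,1)$. The parallel to $l_y$ through $(x,1)$ meets the horizontal axis in $(x+y,0)$.
\item The parallel to $l_1$ through $(x,0)$ meets the vertical axis in $(0,x)$. The parallel to $l_y$ through $(0,x)$ meets the horizontal axis in $(xy,0)$.
\end{itemize}
For all values of $x$ and $y$, each step joins distinct points or intersects distinct lines. So we can construct the points $(g_i,0)$ and $(g_i',0)$. Finally, add an edge between $(g_i,0)$ and the vertical through $(g_i',0)$, for each $i$.

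Exactly $|PGL_3(p)|\,|\X(\F_p)|$ realizations of $\Delta$ respect the non-incidences in $I$. By inclusion-exclusion,
\[
|PGL_3(p)|\,|\X(\F_p)|=\sum_{I'\subseteq I}(-1)^{|I'|}Z(\Delta\cup I'),
\]
where $\Delta\cup I'$ is obtained by adding the pairs in $I'$ as edges. The result follows from Propositions \ref{prop:Zb} and \ref{prop:Zs}.
\end{proof}

By Lemma \ref{lem:dense}, for every large prime $p\equiv1\pmod{t_1\cdots t_k}$ there are admissible tuples with $D(p,\bq)\ne0$ in \eqref{eq:expr}. So this identity does determine $|\X(\F_p)|$.

We say that $f$ is \emph{piecewise polynomial on the type $(a_1,\dots,a_k)$} if there is a finite set $\mathcal S\subseteq\Q[x_1,\dots,x_k]$ such that, for all distinct odd primes $p_1,\dots,p_k$, we have $f(p_1^{a_1}\cdots p_k^{a_k})=R(p_1,\dots,p_k)$ for some $R\in\mathcal S$.

\begin{theorem}\label{thm:main}
For each of the functions $s$, $b$ and $u$ there is a type on which it is not piecewise polynomial.
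\end{theorem}

\begin{proof}
Let $f\in\{s,b\}$, and assume that $f$ is piecewise polynomial on every type. Let $\X$ be the affine curve $y^2=x^3-x$. By a theorem of Gauss \cite[Chapter 18]{IR}, for $p\equiv1\pmod4$ we have
\[
|\X(\F_p)|=p-2v_p,\qquad\text{where } p=v_p^2+w_p^2 \text{ with } v_p,w_p\in\Z .
\]
Take an identity \eqref{eq:expr} for $h(p)=|\X(\F_p)|$, and put $m=4t_1\cdots t_k$. By our assumption, for odd primes its right-hand side is always the value at $(p,\bq)$ of one of finitely many polynomials $\Phi_i$.

Fix a large prime $p\equiv1\pmod m$. By Lemma \ref{lem:dense}, one of the $\Phi_i$ is used for a Zariski dense set of tuples $\bq$. Then $D(p,\mathbf y)h(p)=\Phi_i(p,\mathbf y)$ identically in $\mathbf y$. Compare the coefficients of a fixed monomial in $\mathbf y$ that occurs in $D$. We find finitely many rational functions such that, for every large prime $p\equiv1\pmod m$, the number $v_p$ is the value at $p$ of one of them.

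Since $|v_p|\le\sqrt p$, each rational function that is used infinitely often is bounded at infinity. So $v_p$ is bounded on the primes $p\equiv1\pmod m$. But then these primes lie within a bounded distance of the squares, and the sum of their reciprocals converges. This contradicts Dirichlet's theorem, and the result for $s$ and $b$ follows.

We turn to $u$. Let $n$ be odd, and let $r$ and $r'$ be primes with
\begin{equation}\label{eq:rr}
r>n^2,\qquad r'>(nr)^2,\qquad r\equiv r'\equiv2\pmod n,\qquad r'\equiv1\pmod r .
\end{equation}
Let $(G,K,H,C)$ correspond to a skew brace of size $nrr'$. By Sylow's theorems, $G$ has a normal Hall $\{r,r'\}$-subgroup $W$, and by the Schur--Zassenhaus theorem $W$ has a complement of order $n^2$. The groups $W\cap K$ and $W/(W\cap K)$ have order $rr'$. So the orders of their automorphism groups divide $(r-1)(r'-1)r'$, which is coprime to $n$. By (G2), the complement centralizes $W$. Hence every skew brace of size $nrr'$ is, in a unique way, a direct product of skew braces of sizes $n$ and $rr'$. Since $s(rr')=2r+2$ and $b(rr')=2$ \cite{ABpq}, we obtain
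\[
u(nrr')-2u(n)=(2r+2)s(n)-2b(n)-2\big(s(n)-b(n)\big)=2r\,s(n).
\]

Assume that $u$ is piecewise polynomial on every type, and let $n=p_1^{a_1}\cdots p_k^{a_k}$. The left-hand side is then the value at $(p_1,\dots,p_k,r,r')$ of one of finitely many polynomials $R$, which depend only on $(a_1,\dots,a_k)$. For fixed $n$, the pairs $(r,r')$ that satisfy \eqref{eq:rr} are Zariski dense. So one of these polynomials satisfies $R(p_1,\dots,p_k,z,z')=2z\,s(n)$ identically in $z$ and $z'$, and $s(n)=\frac12R(p_1,\dots,p_k,1,0)$. Thus $s$ is piecewise polynomial on every type, which contradicts the first part.
\end{proof}

\end{document}
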